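\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\fre}{{\mathfrak e}}
\newcommand{\frf}{{\mathfrak f}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frz}{{\mathfrak z}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\tri}{{\mathfrak{tri}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\br}[2]{\langle #1\vert #2\rangle}
\DeclareMathOperator{\tr}{tr}
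\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Magic Square and the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elduque described the split Lie algebras in Freudenthal's Magic Square,
over any field of characteristic $\ne 2$, by explicit formulas involving
only $\frsl_2$ and its natural module. A short direct proof of this result
is given here. For $E_8$, the three terms of the Jacobi identity are, up to
a common factor, the three residues of one rational differential on the
projective line. The other algebras are then cut out of $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

It is usually easier to guess the bracket of an exceptional Lie algebra
than to prove that it satisfies the Jacobi identity. One merit of a uniform
construction is that this has to be done only once.

The best known uniform construction is due to Tits \cite{T}. It produces
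the algebras of types $F_4$, $E_6$, $E_7$ and $E_8$ as part of
Freudenthal's Magic Square (Table~\ref{ta:magic}). Later versions, such as
those of Allison and Faulkner \cite{AF}, Barton and Sudbery \cite{BS}, and
Landsberg and Manivel \cite{LM}, treat rows and columns alike. In Elduque's
version \cite{E1}, a Lie algebra $\frg(S,S')$ is attached to each pair of
symmetric composition algebras.

\begin{table}[ht]
\[
\begin{array}{c|cccc}
\dim S'\backslash\dim S&1&2&4&8\\ \hline
1&A_1&A_2&C_3&F_4\\
2&A_2&A_2\oplus A_2&A_5&E_6\\
4&C_3&A_5&D_6&E_7\\
8&F_4&E_6&E_7&E_8
\end{array}
\]
\caption{Types of the algebras $\frg(S,S')$}\label{ta:magic}
\end{table}

\emph{Throughout, $F$ is an arbitrary field of characteristic $\ne 2$.}

The main result of the sequel \cite[\S3]{E2} is that the split Lie algebras
of types $E_8$, $E_7$, $D_6$, $F_4$ and $C_3$ can be written as
\[
\frg=\bigoplus_{\sigma\in\calS}V(\sigma),\qquad
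[x_\sigma,y_\tau]=\epsilon(\sigma,\tau)\,
\varphi_{\sigma,\tau}(x_\sigma,y_\tau).
\]
Here $\calS$ is a family of subsets of $\{1,\dots,n\}$, $V(\emptyset)$ is
$\frsl_2^n$, and the other $V(\sigma)$ are tensor products of natural
modules. The $\varphi_{\sigma,\tau}$ are contractions and the
$\epsilon(\sigma,\tau)$ are explicit scalars. For $E_6$ and $A_5$ an extra
two dimensional factor appears. The proof in \cite{E2} expresses the split
para-Cayley algebra and $\fro_8$ in these terms, checks local triality on
generators, and reads the tables of $\epsilon$ from $\frg(S,S')$. The
Jacobi identity itself is imported from \cite{E1}.

A closely related combinatorial construction of $E_7$ and $E_8$, based on
Moufang loops, had been given by Grishkov \cite{Gri}. Manivel \cite{Ma}
found the same decompositions of the complex $E_7$ and $E_8$. For $E_7$ he
expressed the Jacobi identity as $56$ quadratic relations, attached to the
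triangles of the Fano plane, which the signs of the octonions satisfy.
Cunha and Elduque \cite{CE} restated the models in the language of binary
codes, taking the brackets from \cite{E2}. Recent direct verifications of
the Jacobi identity, by Kollross \cite{Ko} for the compact $E_8$ and by
Holland and Sparling \cite{HS} for the Magic Square, rest on triality and
treat the different kinds of triples separately.

\medskip

The aim of this note is to prove Elduque's result directly. A single double
bracket $[[x,y],z]$ is computed and recognized as a residue. The other two
terms of the Jacobi identity are then the other two residues of the same
differential, so the sum is zero. No classification of triples
$(\sigma,\tau,\rho)$ is needed, and the signs enter only through two rules.

The algebras and the formulas are those of \cite{E2}; only the proof is
offered as new. The idea of obtaining a Jacobi identity from residues comes
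from vertex operators \cite{FK,DGM}. The differential used below was
suggested by the four point function of $\widehat{\frsl}_2$ at level one
\cite{KZ}, and the sign rules are a variant of those for Griess's code
loops \cite{Gr}. No result from these theories is used.

Section 2 contains the residue argument. Section 3 applies it to the seven
algebras and determines their types, using only the basic theory of root
systems and Chevalley bases. Section 4 recovers the identification with
$\frg(S,S')$, and is the only place where composition algebras are needed.

\section{Contractions and residues}

Let $V$ be a vector space with basis $\{v,w\}$ and alternating form given
by $\br vw=1$. The maps $\gamma_{a,b}=\br a{\cdot}\,b+\br b{\cdot}\,a$ span
$\frsp(V)=\frsl_2$. For $a,b,c\in V$ and $s\in\frsp(V)$,
\begin{equation}\label{eq:basic}
\tr(s\gamma_{a,b})=-2\br{sa}b,\qquad \br ab c+\br bc a+\br ca b=0.
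\end{equation}
The second identity holds because its left side is alternating and
$\dim V=2$.

Subsets of $\{1,\dots,n\}$ will be viewed as vectors in $\bZ_2^n$. Take
copies $V_1,\dots,V_n$ of $V$, and put
\[
V(\emptyset)=\bigoplus_{i=1}^n\frsp(V_i),\qquad
V(\sigma)=\bigotimes_{i\in\sigma}V_i\quad(\sigma\ne\emptyset).
\]
Tensor factors are identified by their indices. Let $\nu_i$ be the
inclusion of the $i$th summand of $V(\emptyset)$. For pure tensors $x,y$
and a set $A$ of indices common to both, write
$\br xy_A=\prod_{i\in A}\br{x_i}{y_i}$. As in \cite{E2}, define
$V(\emptyset)$-invariant maps
$\varphi_{\sigma,\tau}:V(\sigma)\times V(\tau)\to V(\sigma+\tau)$ as
follows:
\begin{itemize}
\item $\varphi_{\emptyset,\sigma}(s,x)=-\varphi_{\sigma,\emptyset}(x,s)$ is
the action of $s$ on $x$ (the Lie bracket if $\sigma=\emptyset$);
\item for distinct nonempty $\sigma$ and $\tau$,
\[
\varphi_{\sigma,\tau}(x,y)=\br xy_{\sigma\cap\tau}
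\bigotimes_{i\in\sigma\setminus\tau}x_i\otimes
\bigotimes_{i\in\tau\setminus\sigma}y_i\,;
\]
\item for nonempty $\sigma$,
\[
\varphi_{\sigma,\sigma}(x,y)=-\frac12\sum_{i\in\sigma}
\br xy_{\sigma\setminus\{i\}}\,\nu_i(\gamma_{x_i,y_i}).
\]
\end{itemize}

Let $\calC$ be a subspace of $\bZ_2^n$ in which every set has size
divisible by $4$. Any two of its sets then have an intersection of even
size. Let $\epsilon:\calC\times\calC\to\{\pm1\}$ satisfy
\begin{equation}\label{eq:rules}
\epsilon(\sigma+\tau,\rho)=\epsilon(\sigma,\rho)\epsilon(\tau,\rho),\qquad
\epsilon(\sigma,\tau)=(-1)^{|\sigma\cap\tau|/2}\epsilon(\tau,\sigma).
\end{equation}
In particular $\epsilon(\emptyset,\sigma)=\epsilon(\sigma,\emptyset)=1$.
The two rules combine to give
\begin{equation}\label{eq:eta}
\epsilon(\sigma,\tau)\epsilon(\sigma+\tau,\rho)
=(-1)^{|\rho\cap\sigma|/2}\,\eta,\qquad
\eta=\epsilon(\sigma,\tau)\epsilon(\tau,\rho)\epsilon(\rho,\sigma),
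\end{equation}
and $\eta$ is invariant under cyclic permutations of $(\sigma,\tau,\rho)$.

With $\calS=\{\sigma\in\calC:|\sigma|\le4\}$, consider the $\calC$-graded
algebra
\begin{equation}\label{eq:g}
\frg=\bigoplus_{\sigma\in\calS}V(\sigma),\qquad
[x,y]=\epsilon(\sigma,\tau)\varphi_{\sigma,\tau}(x,y)
\quad\text{for }x\in V(\sigma),\ y\in V(\tau),
\end{equation}
where the bracket is taken to be $0$ if $\sigma+\tau\notin\calS$, that is,
if $\sigma$ and $\tau$ are nonempty and disjoint. The algebra is
anticommutative: $\varphi_{\sigma,\sigma}$ is skew, while for
$|\sigma\cap\tau|=2$ the contraction is symmetric and $\epsilon$ is skew.
Since the $\varphi_{\sigma,\tau}$ are invariant, the Jacobi identity holds
whenever one argument lies in $V(\emptyset)$.

Define a nondegenerate symmetric bilinear form $B$ on $\frg$ by making the
$V(\sigma)$ mutually orthogonal and setting
\[
B(s,s')=\sum_i\tr(s_is_i')\ \text{ on }V(\emptyset),\qquad
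B(x,y)=\epsilon(\sigma,\sigma)\br xy_\sigma\ \text{ on }V(\sigma),\
\sigma\ne\emptyset.
\]

\begin{lemma}\label{le:B}
$B([x,y],z)=B(x,[y,z])$ for all $x,y,z\in\frg$.
\end{lemma}

\begin{proof}
We must show that $B([x,y],z)$ is invariant under cyclic permutations, and
we may take arguments whose degrees $\sigma,\tau,\rho$ add up to
$\emptyset$. If all three are empty, this is the invariance of the trace
form. For $x,y\in V(\sigma)$ with $\sigma\neq\emptyset$, and
$s\in V(\emptyset)$, the first identity in \eqref{eq:basic} gives
$B([x,y],s)=B([s,x],y)$. Exchanging $x$ and $y$ gives
$B([x,y],s)=B([y,s],x)$. If no degree is empty, the three sets meet
pairwise in two points and, by \eqref{eq:eta},
\[
B([x,y],z)=-\eta\,\br xy_{\sigma\cap\tau}\br yz_{\tau\cap\rho}
\br zx_{\rho\cap\sigma}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:jacobi}
The algebra $\frg$ in \eqref{eq:g} is a Lie algebra.
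\end{theorem}

\begin{proof}
It is enough to prove the vanishing of
\[
\begin{split}
J&=B\bigl([[x,y],z]+[[y,z],x]+[[z,x],y],\,t\bigr)\\
&=B([x,y],[z,t])+B([y,z],[x,t])+B([z,x],[y,t]).
\end{split}
\]
The first expression is alternating in $x,y,z$. The second is unchanged by
the simultaneous exchange $x\leftrightarrow y$, $z\leftrightarrow t$. Thus
$J$ is alternating in all four arguments, so it vanishes if any of them
lies in $V(\emptyset)$. We may therefore take $x,y,z,t$ to be pure tensors
whose degrees $\sigma,\tau,\rho,\delta$ have size $4$ and add up to
$\emptyset$.

Each index lies in none, two or all of these four sets. Let $K$ be the set
of indices lying in all of them, and put
\[
|\sigma\cap\tau|=2p,\qquad|\tau\cap\rho|=2q,\qquad|\rho\cap\sigma|=2r.
\]
From $4=|\sigma+\tau+\rho|=12-4(p+q+r)+4|K|$ we get
\begin{equation}\label{eq:degree}
p+q+r=|K|+2.
\end{equation}
An index lying in exactly two of the sets determines one of the scalars
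\[
\br{x_i}{y_i},\quad\br{y_i}{z_i},\quad\br{z_i}{x_i},\quad
\br{x_i}{t_i},\quad\br{y_i}{t_i},\quad\br{z_i}{t_i}.
\]
Let $P$ be the product of these scalars over all such indices. For
$i\in K$ put
\[
a_i=\br{x_i}{y_i}\br{z_i}{t_i},\quad
b_i=\br{y_i}{z_i}\br{x_i}{t_i},\quad
c_i=\br{z_i}{x_i}\br{y_i}{t_i}.
\]
Then $a_i+b_i+c_i=0$ by \eqref{eq:basic}, and
$\br{\gamma_{x_i,y_i}z_i}{t_i}=b_i-c_i$. The definition of the bracket,
together with \eqref{eq:eta}, now gives
\begin{equation}\label{eq:double}
B([[x,y],z],t)=(-1)^{|K|}\epsilon(\delta,\delta)\,\eta P\cdot(-1)^r\kappa,
\end{equation}
where
\[
\kappa=\begin{cases}
0&\text{if }p=0,\\
\prod_{i\in K}a_i&\text{if }p=1,\\
-\frac12\sum_{i\in K}(b_i-c_i)\prod_{j\in K\setminus\{i\}}a_j
&\text{if }p=2.
\end{cases}
\]
The sign $(-1)^{|K|}$ comes from turning $2r-|K|$ factors $\br{x_i}{z_i}$
into $\br{z_i}{x_i}$.

On the projective line $X+Y+Z=0$, consider
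\[
\Omega=\frac{\prod_{i\in K}(a_iY-b_iX)}{X^pY^qZ^r}\,(Y\,dX-X\,dY).
\]
By \eqref{eq:degree} this is homogeneous of degree $0$. It is therefore a
rational differential, regular outside the three points $X=0$, $Y=0$,
$Z=0$. With $(X,Y,Z)=(2\lambda,1-\lambda,-1-\lambda)$ it becomes
\[
\Omega=(-1)^r\,
\frac{2\prod_{i\in K}\bigl(a_i-(b_i-c_i)\lambda\bigr)}
{(2\lambda)^p(1-\lambda)^q(1+\lambda)^r}\,d\lambda .
\]
Its residue at $\lambda=0$ is $(-1)^r\kappa$. This is clear for $p\le1$.
For $p=2$ we have $\sigma=\tau$, so $q=r$ and
$(1-\lambda)^q(1+\lambda)^r$ has no linear term. Hence \eqref{eq:double}
reads
\[
B([[x,y],z],t)=(-1)^{|K|}\epsilon(\delta,\delta)\,\eta P\,
\Res_{X=0}\Omega .
\]

A cyclic permutation of $(x,y,z)$ fixes $K$, $\delta$, $\eta$ and $P$, and
permutes $(a_i,b_i,c_i)$ and $(p,q,r)$ cyclically. If $(X,Y,Z)$ is permuted
along with them, $\Omega$ does not change, because
\[
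a_iY-b_iX=b_iZ-c_iY,\qquad Y\,dX-X\,dY=Z\,dY-Y\,dZ.
\]
Therefore
\[
J=(-1)^{|K|}\epsilon(\delta,\delta)\,\eta P\,
\bigl(\Res_{X=0}\Omega+\Res_{Y=0}\Omega+\Res_{Z=0}\Omega\bigr).
\]
The residues of a rational differential on the projective line add up to
zero. (When the poles are rational, as here, this follows from partial
fractions over any field.) So $J=0$.
\end{proof}

\section{The Lie algebras of the Magic Square}

\subsection{$E_8$, $E_7$ and $D_6$}

Following \cite[\S3.3]{E2}, define $\chi:\bZ_2^4\to\bZ_2^8$ and
$g:\bZ_2^4\times\bZ_2^4\to\bZ_2$ by
\[
\begin{split}
\chi(x)&=(x_1+x_3,\,x_1+x_2+x_3,\,x_2+x_3,\,x_3,\,x_1,\,x_1+x_2,\,x_2,\,0)
+x_4(1,\dots,1),\\
g(x,y)&=\sum_{1\le j\le i\le3}x_iy_j+x_3y_4+x_4y_3
+x_1y_2y_3+x_2y_1y_3+x_3y_1y_2 .
\end{split}
\]
Put $\calC=\chi(\bZ_2^4)$ and
$\epsilon(\chi(x),\chi(y))=(-1)^{g(x,y)}$. For $x_4=y_4=0$ these are the
signs in the multiplication table of the octonions (see \cite{AM,E2}).

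Each linear form in $x_1,x_2,x_3$ occurs once in the definition of $\chi$.
So $\chi(x)$ has size $4$ if $(x_1,x_2,x_3)\ne0$, and size $0$ or $8$
otherwise. That is, $|\chi(x)|/4$ is congruent modulo $2$ to
$N(x)=1+(1+x_1)(1+x_2)(1+x_3)$. Expanding gives
\[
g(x,x)=N(x),\qquad g(x,y)+g(y,x)=N(x+y)+N(x)+N(y).
\]
Since $|\sigma+\tau|=|\sigma|+|\tau|-2|\sigma\cap\tau|$, the second rule in
\eqref{eq:rules} follows. The first holds because $g$ is linear in $x$.
Also $\epsilon(\sigma,\sigma)=-1$ whenever $|\sigma|=4$.

Theorem~\ref{th:jacobi} thus yields a Lie algebra $\fre_8$. Deleting
$\frsp(V_8)$ and the sets that contain $8$ leaves a subalgebra $\fre_7$.
Deleting also $\frsp(V_4)$ and the sets that contain $4$ leaves a
subalgebra $\frd_6$.

For later use we make the signs explicit. Two of the fourteen sets of size
$4$ are $\Lambda=\{1,2,3,4\}$ and $\Lambda'=\{5,6,7,8\}$. The others fall
into three \emph{classes} $m\in\bZ_3$. A set of class $m$ is the union of a
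left pair and a right pair from the corresponding row:
\begin{equation}\label{eq:classes}
\begin{array}{c|c|c|c}
m&(x_1,x_2)&\text{left pairs}&\text{right pairs}\\ \hline
0&(1,0)&\{1,2\},\ \{3,4\}&\{5,6\},\ \{7,8\}\\
1&(0,1)&\{2,3\},\ \{1,4\}&\{6,7\},\ \{5,8\}\\
2&(1,1)&\{3,1\},\ \{2,4\}&\{7,5\},\ \{6,8\}
\end{array}
\end{equation}
Let $\sigma=\chi(x)$ and $\tau=\chi(y)$, so that $\sigma_4=x_3+x_4$ and
$\sigma_8=x_4$, and likewise for $\tau$. Then
\[
\begin{split}
g(x,y)={}&x_1y_1+x_2y_1+x_2y_2+(\sigma_4+\sigma_8)(y_1+y_2+y_1y_2)\\
&+(\tau_4+\tau_8)(x_1y_2+x_2y_1)+\sigma_4\tau_4+\sigma_8\tau_8 .
\end{split}
\]
For $\tau$ of class $m$ this gives
\begin{equation}\label{eq:signs}
g(x,y)=\begin{cases}
\sum_{i=4,8}(\sigma_i+\tau_i+\sigma_i\tau_i)
&\text{if $\sigma$ has class $m-1$,}\\
1+\sum_{i=4,8}\sigma_i(1+\tau_i)&\text{if $\sigma$ has class $m$,}\\
1+\tau_4&\text{if $\sigma=\Lambda$,}\\
1+\tau_8&\text{if $\sigma=\Lambda'$.}
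\end{cases}
\end{equation}

\subsection{$E_6$ and $A_5$}

The index sets are now $\emptyset$, $\Lambda$ and the six left pairs in
\eqref{eq:classes}. Put $\epsilon_6(\sigma,\tau)=1$ if $\sigma$ or $\tau$
is empty, and $\epsilon_6(\Lambda,\Lambda)=-1$. For pairs $\sigma,\tau$,
define signs by
\[
\begin{aligned}
\epsilon_6(\Lambda,\tau)=-\epsilon_6(\tau,\Lambda)=1&\iff4\in\tau,\\
\epsilon_6(\sigma,\tau)=1&\iff4\notin\sigma\cup\tau
&&\text{(different classes),}\\
\epsilon_6(\sigma,\tau)=1&\iff4\in\sigma\setminus\tau
&&\text{(same class).}
\end{aligned}
\]
Let $E=Fe^+\oplus Fe^-$ have the product and symmetric form
\begin{equation}\label{eq:E}
e^\pm\bullet e^\pm=e^\mp,\quad e^\pm\bullet e^\mp=0,\qquad
q(e^\pm,e^\pm)=0,\quad q(e^+,e^-)=1,
\end{equation}
and the alternating form with $\omega(e^+,e^-)=1$. Let $\frt_2$ be the
abelian Lie algebra of triples $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in F^3$
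with sum $0$. Let $u_m\in\frt_2$ have $1$ in position $m$ and $-\frac12$
elsewhere. The model of \cite[\S3.4]{E2} is
\[
\fre_6=\bigl(\frsp(V)^4\oplus\frt_2\bigr)\oplus V(\Lambda)\oplus
\bigoplus_{\sigma\text{ a pair}}V(\sigma)\otimes E,
\]
with bracket $\epsilon_6(\sigma,\tau)\tilde\varphi_{\sigma,\tau}$, where:
\begin{itemize}
\item $\alpha\in\frt_2$ commutes with $\frsp(V)^4\oplus V(\Lambda)$, and
acts on $V(\sigma)\otimes e^\pm$ as $\pm\alpha_m$ if $\sigma$ has class
$m$;
\item if one argument is in $\frsp(V)^4$ or $V(\Lambda)$ and the other is
not in $\frt_2$, then $\tilde\varphi$ is $\varphi$, any factor in $E$ being
left untouched;
\item for pairs $\sigma$ (of class $m$) and $\tau$,
\[
\tilde\varphi(x\otimes e,y\otimes e')=\begin{cases}
\varphi(x,y)\otimes(e\bullet e')&\text{if the classes differ,}\\
q(e,e')\varphi(x,y)&\text{if $\tau=\Lambda\setminus\sigma$,}\\
q(e,e')\varphi(x,y)+\omega(e,e')\br xy_\sigma u_m&\text{if $\tau=\sigma$.}
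\end{cases}
\]
\end{itemize}

Write $h_i=-\nu_i(\gamma_{v,w})$, so that $h_iv=v$ and $h_iw=-w$ in $V_i$.

\begin{proposition}\label{pr:e6}
Let $\frz$ be the centralizer of $h=h_5+h_6+h_7$ in $\fre_7$. Then $\fre_6$
is isomorphic to $\frz/Fh$, and so is a Lie algebra.
\end{proposition}

\begin{proof}
On each of $V_5\otimes V_6$, $V_6\otimes V_7$ and $V_7\otimes V_5$, with
the factors in this order, the kernel of $h$ is a copy of $E$, spanned by
$e^+=v\otimes w$ and $e^-=-w\otimes v$. Hence $\frz$ is the space $\fre_6$
with $Fh_5+Fh_6+Fh_7$ in place of $\frt_2$. The map
\[
k_5h_5+k_6h_6+k_7h_7\mapsto(k_5-k_6,\,k_6-k_7,\,k_7-k_5)
\]
is onto $\frt_2$, has kernel $Fh$, and gives the stated action.

By \eqref{eq:signs}, the sign in $\fre_7$ agrees with
$\epsilon_6(\sigma,\tau)$, except that it is the opposite when $\sigma$ has
class $m+1$ and $\tau$ has class $m$. The contraction from classes
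$(m,m+1)$ to class $m+2$ in the indices $5,6,7$ is
$(a\otimes b,c\otimes d)\mapsto\br bc\,d\otimes a$. On $E$ this is the
commutative product $\bullet$. Taking the classes in the order $(m+1,m)$
changes the sign of the contraction, which cancels the exception above.

Within one class, contracting both indices gives $q$. For $\sigma=\tau$, say
of class $0$, there is the further term
$\br xy_\sigma\,\varphi_{\{5,6\},\{5,6\}}(e,e')$. It is skew in $e,e'$, and
\[
\varphi_{\{5,6\},\{5,6\}}(e^+,e^-)=\tfrac12(h_5-h_6)\mapsto u_0.\qedhere
\]
\end{proof}

Deleting $\frsp(V_4)$ and the sets that contain $4$ from $\fre_6$ leaves a
subalgebra $\fra_5$.

\begin{remark}
In the arXiv version of \cite[\S3.4]{E2}, the last entry of $u_2$ is
misprinted as $-1$, and the sign in the action of $\frt_2$ is omitted. If
that action is read as $\mp\alpha_m$, the formulas there become ours under
$\alpha\mapsto-\alpha$.
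\end{remark}

\subsection{$F_4$ and $C_3$}

The element $e_0=e^++e^-$ satisfies $e_0\bullet e_0=e_0$, $q(e_0,e_0)=2$
and $\omega(e_0,e_0)=0$. So discarding $\frt_2$ and replacing $E$ by $Fe_0$
leaves a subalgebra of $\fre_6$. Dropping $e_0$ from the notation, it is
\[
\frf_4=\bigoplus_{\sigma\subseteq\Lambda,\ |\sigma|\text{ even}}V(\sigma),
\qquad[x,y]=\epsilon_4(\sigma,\tau)\varphi_{\sigma,\tau}(x,y),
\]
where $\epsilon_4=2\epsilon_6$ on two pairs of the same class, and
$\epsilon_4=\epsilon_6$ otherwise. These are the values tabulated in
\cite[\S3.1]{E2}. Deleting the index $4$ as before leaves a subalgebra
$\frc_3$.

\subsection{Root systems}

By the \emph{split Lie algebra} of a given type we mean the Lie algebra of
the split adjoint group. It is obtained by extending scalars to $F$ from
the $\bZ$-span of the coweight lattice and the root vectors of a Chevalley
basis. For our seven types this is the usual split simple Lie algebra,
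except for $E_6$ and $A_5$ in characteristic $3$. There, as in \cite{E2},
the simple algebra is an ideal of codimension one.

\begin{theorem}[Elduque]\label{th:main}
Over any field of characteristic $\ne2$, the algebras $\fre_8$, $\fre_7$,
$\frd_6$, $\fre_6$, $\fra_5$, $\frf_4$ and $\frc_3$ are the split Lie
algebras of types $E_8$, $E_7$, $D_6$, $E_6$, $A_5$, $F_4$ and $C_3$,
respectively.
\end{theorem}

\begin{proof}
Let $\frg$ be one of them. It has been shown to be a Lie algebra. Take the
basis formed by the standard bases of the $\frsp(V_i)=\frsl_2$, the pure
tensors in $v$, $w$ and $e^\pm$, and $(1,-1,0),(0,1,-1)$ if $\frt_2$ is
present. The structure constants lie in $R=\bZ[\frac12]$. So it suffices to
work over $\bQ$ and identify the $R$-span $\frg_R$ of this basis.

Let $\frh$ be spanned by the $h_i$ and, if present, $\frt_2$. Let
$\mu_i$ be the coordinate on $\frh$ corresponding to $h_i$. The basis
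elements outside $\frh$ are weight vectors $x_\beta$, with weights
\[
\pm2\mu_i\qquad\text{and}\qquad\sum_{i\in\sigma}\pm\mu_i
\quad(\text{plus }\pm\alpha_m\text{ if a factor $e^\pm$ occurs}).
\]
These weights are distinct and nonzero, and they span $\frh^*$. Moreover
\begin{equation}\label{eq:coroot}
\beta([x_\beta,x_{-\beta}])=\pm2 .
\end{equation}
This is clear for $\beta=\pm2\mu_i$. For $\beta=\sum_{i\in\sigma}s_i\mu_i$
we have
$\varphi_{\sigma,\sigma}(x_\beta,x_{-\beta})=\pm\frac12\sum_i s_ih_i$. On
this element $\beta$ takes the value $\pm|\sigma|/2$, and the pairs in
$\frf_4$ carry a factor $-2$. The case of $\fre_6$ follows from that of
$\fre_7$.

An abelian ideal is $\frh$-stable, and by \eqref{eq:coroot} it contains no
$x_\beta$. It therefore lies in $\frh$ and is killed by every $\beta$, so
it is zero. Thus $\frg$ is semisimple, $\frh$ is a split Cartan subalgebra,
and $[x_\beta,x_{-\beta}]$ is the coroot $h_\beta$ up to sign.

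For $\frf_4$ and $\frc_3$ the roots listed above are the familiar systems
$F_4$ and $C_3$. For $\fre_8$, $\fre_7$ and $\frd_6$ all roots have the
same length, since $B(h_i,h_j)=2\delta_{ij}$. The roots of $\fre_6$ and
$\fra_5$ form subsystems of those of $\fre_7$. These five systems are
therefore simply laced, and the rank and number of roots,
\[
(8,240),\quad(7,126),\quad(6,60),\quad(6,72),\quad(5,30),
\]
identify them as $E_8$, $E_7$, $D_6$, $E_6$ and $A_5$.

Choose a Chevalley basis \cite[\S25]{Hu} with $X_\beta=x_\beta$ for the
simple roots $\beta$. Then $X_{-\beta}=\pm x_{-\beta}$ for these roots. For
our types, $[X_\beta,X_{\beta'}]$ is $\pm1$ or $\pm2$ times
$X_{\beta+\beta'}$ whenever $\beta+\beta'$ is a root. By induction on the
height, every $X_\beta$ lies in $\frg_R$, say $X_\beta=k_\beta x_\beta$
with $k_\beta\in R$. From $[X_\beta,X_{-\beta}]=h_\beta$ we get
$k_\beta k_{-\beta}=\pm1$, so each $k_\beta$ is a unit. Finally, the roots
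generate the same $R$-module as the coordinates $\mu_i$, $\alpha_m$. Hence
$\frh\cap\frg_R$ is the $R$-span of the coweight lattice.
\end{proof}

\section{Symmetric composition algebras}

It remains to match these algebras with the $\frg(S,S')$. We first recall
the definitions.

Identify $V\otimes V$ with $\End(V)$ by $a\otimes b\mapsto\br a\cdot\,b$.
Then $(a\otimes b)(c\otimes d)=\br ad\,c\otimes b$ and
$\overline{a\otimes b}=-b\otimes a$. The split Cayley algebra consists of
the pairs of such elements, with
$(x,y)(x',y')=(xx'-\overline{y'}y,\,y'x+y\overline{x'})$ and
$\overline{(x,y)}=(\bar x,-y)$. The split para-Cayley algebra $S_8$ is the
same space with the product $x\bullet y=\bar x\bar y$, which by
substitution is
\begin{multline}\label{eq:bullet}
(a\otimes b,c\otimes d)\bullet(a'\otimes b',c'\otimes d')\\
=\bigl(\br b{a'}b'\otimes a-\br d{d'}c\otimes c',\
-\br a{c'}b\otimes d'-\br c{b'}a'\otimes d\bigr).
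\end{multline}
The polar form $q$ of its norm makes the two summands orthogonal and is the
full contraction on each. The smaller split para-Hurwitz algebras are the
first summand $S_4$ and its subalgebras $S_2=E$ and $S_1=Fe_0$.

For any of these algebras $S$, let $\tri(S)$ be the Lie algebra of triples
$(d_0,d_1,d_2)$ in $\fro(S,q)^3$ with
$d_0(a\bullet b)=d_1(a)\bullet b+a\bullet d_2(b)$, and let
$\theta(d_0,d_1,d_2)=(d_2,d_0,d_1)$. We quote two standard facts
\cite{KMRT,BS,E1}. First, $\tri(S)$ has dimension $28$, $9$, $2$, $0$ for
$S=S_8,S_4,S_2,S_1$. Second, it contains
\[
t_{a,b}=\bigl(a\wedge b,\ \tfrac12q(a,b)\mathrm{id}-r_al_b,\
\tfrac12q(a,b)\mathrm{id}-l_ar_b\bigr),
\]
where $a\wedge b=q(a,\cdot)b-q(b,\cdot)a$, and $l_a,r_a$ are the left and
right multiplications. Then
\[
\frg(S,S')=\tri(S)\oplus\tri(S')\oplus
\bigoplus_{m\in\bZ_3}\iota_m(S\otimes S').
\]
The two triality algebras commute, and a triple acts on the corresponding
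factor of $\iota_m(S\otimes S')$ through its $m$th component. The other
brackets are
\begin{align}
[\iota_m(a\otimes x),\iota_{m+1}(b\otimes y)]
&=\iota_{m+2}\bigl((a\bullet b)\otimes(x\bullet y)\bigr),\label{eq:mixed}\\
[\iota_m(a\otimes x),\iota_m(b\otimes y)]
&=q(x,y)\theta^m(t_{a,b})+q(a,b)\theta^m(t_{x,y}).\label{eq:same}
\end{align}
We do not assume that $\frg(S,S')$ is a Lie algebra.

\begin{proposition}
For $S'=S_1,S_2,S_4,S_8$, the algebra $\frg(S_8,S')$ is isomorphic to
$\frf_4$, $\fre_6$, $\fre_7$, $\fre_8$, and $\frg(S_4,S')$ is isomorphic to
$\frc_3$, $\fra_5$, $\frd_6$, $\fre_7$, respectively.
\end{proposition}

\begin{proof}
Label the four factors in $S_8$ by the left pairs in row $m$ of
\eqref{eq:classes}, in the order written, and label those of a second copy
by the right pairs. The sets of class $m$ then give a subspace
$\iota_m(S_8\otimes S_8)$ of $\fre_8$, on which $B=-q\otimes q$. What
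remains is the sum of two commuting subalgebras,
$\frd=\bigoplus_{i\le4}\frsp(V_i)\oplus V(\Lambda)$ and its analogue
$\frd'$ for the indices $5,\dots,8$.

With these labels, \eqref{eq:bullet} is the contraction from classes
$(m,m+1)$ to class $m+2$, with sign
$(-1)^{\sigma_4+\tau_4+\sigma_4\tau_4}$. So the first line of
\eqref{eq:signs} is \eqref{eq:mixed}.

By the last two lines of \eqref{eq:signs}, $\frd$ acts on the first factor
of $\iota_m(S_8\otimes S_8)$ by a representation $\rho_m$, and $\frd'$ acts
on the second factor by the same formulas. Each $\rho_m$ is faithful:
$\frsp(V)^4$ acts faithfully and preserves the two summands of $S_8$, while
$V(\Lambda)$ acts faithfully and exchanges them. By Lemma~\ref{le:B} and
the Jacobi identity, $(\rho_0,\rho_1,\rho_2)$ maps $\frd$ into
$\tri(S_8)$. As $\dim\frd=28$, this map is an isomorphism.

On $\frd$, the invariant form
$B(d_1,d_2)-\frac12\tr\bigl(\rho_m(d_1)\rho_m(d_2)\bigr)$ has $\frsp(V)^4$
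in its radical. Since $\frsp(V)^4$ generates $\frd$ as an ideal, the form
is zero. Hence, for $d\in\frd$,
\[
\begin{split}
B\bigl(d,[\iota_m(a\otimes x),\iota_m(b\otimes y)]\bigr)
&=-q(\rho_m(d)a,b)\,q(x,y)\\
&=\tfrac12\tr\bigl(\rho_m(d)(a\wedge b)\bigr)q(x,y)
=B\bigl(d,\,q(x,y)\theta^m(t_{a,b})\bigr).
\end{split}
\]
Together with the same computation for $\frd'$, this is \eqref{eq:same}.
Thus $\fre_8\cong\frg(S_8,S_8)$.

The other six algebras were obtained by replacing a factor $S_8$ by $S_4$,
$S_2$ or $S_1$, and the corresponding $\frd$ or $\frd'$ by $\frsp(V)^3$,
$\frt_2$ or $0$. Each of the latter acts faithfully on the sum of the three
copies of the smaller factor, so by dimension it is the whole triality
algebra. Formulas \eqref{eq:mixed} and \eqref{eq:same} are compatible with
restriction to subalgebras. Finally,
$\frg(S_4,S_8)\cong\frg(S_8,S_4)$ by symmetry.
\end{proof}

\begin{remark}
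No models are written out in \cite{E2} for the corner $A_1$, $A_2$,
$A_2\oplus A_2$ of Table~\ref{ta:magic}. They too are obtained in this way:
start from $\frc_3$ or $\fra_5$, and apply to the indices $1,2,3$ the
reductions that Section 3 applies to $5,6,7$. The last paragraph of the
proof identifies the results with $\frg(S,S')$ for
$S,S'\in\{S_1,S_2\}$.
\end{remark}

\end{document}
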